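\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem*{problem*}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\TT{\mathbb{T}}
\def\ZZ{\mathbb{Z}}
\def\CR{\mathcal{R}}
\def\htop{h_{\rm top}}
\def\id{{\rm id}}
\def\Fix{{\rm Fix}}

\begin{document}
\title{Real-analytic surface diffeomorphisms with minimal entropy and fast growth of periodic points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a closed surface. We prove that every isotopy class of $M$ contains a real-analytic diffeomorphism whose periodic points are all hyperbolic and grow in number faster than any prescribed sequence, along a subsequence of periods. In a pseudo-Anosov class this answers a question of Carrasco, Rodriguez Hertz, Rodriguez Hertz and Ures, and the example can be chosen with the least entropy in its class. There are also such examples with zero entropy on every closed manifold of dimension at least two.
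\end{abstract}

\section{Introduction}

In 1965, Artin and Mazur \cite{AM} showed that for a dense set of smooth maps of a compact manifold, the number of isolated periodic points grows at most exponentially. In 1970, Bowen \cite{Bowen} showed that for an Axiom A diffeomorphism $g$, the growth rate
$$P(g)=\limsup_{n\to+\infty}\frac1n\log\max\{1,\#\Fix(g^n)\}$$
equals the topological entropy $\htop(g)$. On surfaces, Katok \cite{Katok} proved in 1980 that $P(g)\geq \htop(g)$ for every $C^{2}$ diffeomorphism. For $C^\infty$ surface diffeomorphisms with positive entropy, Burguet \cite{Burguet} obtained equality by counting only the saddles whose Lyapunov exponents are bounded away from zero by a small constant.

Equality fails when all periodic points are counted. In 2000, Kaloshin \cite{Kaloshin} proved that arbitrarily fast growth is generic in Newhouse domains, and Berger \cite{Berger} later obtained fast growth in generic families. These constructions use bump functions. Whether fast growth occurs for real-analytic maps was asked by Arnold \cite{ArnoldProblems}. In 2017, Asaoka \cite{Asaoka} proved by KAM theory that it is dense in an open set of real-analytic Hamiltonian surface diffeomorphisms. These examples are isotopic to the identity, and the construction does not determine their entropy.

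We study the analytic question in an arbitrary isotopy class, and with prescribed entropy. Throughout, analytic means real-analytic, and manifolds are analytic.

\begin{definition}
Let $a=(a_n)$ be a sequence of positive numbers. For a diffeomorphism $g$ of a closed manifold, let $s_n(g)$ be the number of hyperbolic attracting periodic points of least period $n$. We say that $g$ has \emph{$a$-fast growth} if every periodic point of $g$ is hyperbolic and
$$\limsup_{n\to+\infty}\frac{s_n(g)}{a_n}=+\infty .$$
\end{definition}

\begin{remark}\label{finite}
Hyperbolic fixed points are isolated, so $a$-fast growth implies $\#\Fix(g^n)<\infty$ for all $n$. For $a_n=e^{n^2}$, it also implies $P(g)=+\infty>\htop(g)$.
\end{remark}

In a pseudo-Anosov isotopy class with dilatation $\lambda$, the least possible entropy is $\log\lambda$ \cite{FLP}. In 2026, Carrasco, F.~Rodriguez Hertz, J.~Rodriguez Hertz and Ures \cite{CRRU} studied entropy and periodic points in these classes. The first item below is their Question 6.2. We add the second as a stronger form of it.

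\begin{problem*}
Fix a pseudo-Anosov isotopy class.
\begin{enumerate}
\item Does it contain an analytic diffeomorphism $g$ such that $\#\Fix(g^n)<\infty$ for all $n$ and $P(g)>\htop(g)$?
\item Can such a $g$ minimize the entropy in the class?
\end{enumerate}
\end{problem*}

By Remark \ref{finite}, the following theorem answers both items affirmatively.

\begin{theorem}\label{pA}
Let $M$ be a closed surface and $a$ a sequence of positive numbers. Every isotopy class of diffeomorphisms of $M$ contains an analytic diffeomorphism $g$ with $a$-fast growth. If $M$ is orientable and the class is that of an orientation preserving pseudo-Anosov map with dilatation $\lambda$, then $g$ can be chosen with $\htop(g)=\log\lambda$.
\end{theorem}

The same construction shows that, for analytic maps, fast growth does not need any entropy at all.

\begin{theorem}\label{zero}
For every sequence $a$ of positive numbers, every closed manifold of dimension at least two has an analytic diffeomorphism with $a$-fast growth and zero topological entropy.
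\end{theorem}

Both theorems come from the next one. Denote by $\CR(f)$ the chain recurrent set of $f$. Recall that $\CR(f)$ is hyperbolic exactly when $f$ satisfies Axiom A and has no cycles.

\begin{theorem}[Main Theorem]\label{main}
Let $f_0$ be a $C^\infty$ diffeomorphism of a closed surface $M$. Suppose that $\CR(f_0)$ is hyperbolic and contains a periodic sink or source. Then for every sequence $a$ of positive numbers there is an analytic diffeomorphism $g$ such that
\begin{enumerate}
\item[(1)] $g$ is isotopic to $f_0$;
\item[(2)] $g$ has $a$-fast growth;
\item[(3)] $\htop(g)=\htop(f_0)$.
\end{enumerate}
\end{theorem}

\begin{remark}
We replace a sink by a weakly attracting circle, and let periodic orbits bifurcate from it infinitely many times. Making a rotation number rational and then adding a high harmonic is a device going back to Arnold \cite{Arnold}. Perturbations of periodic circles are also the source of fast growth in \cite{Asaoka,Berger}, and bifurcations near normally neutral circles were studied by Chenciner \cite{Chenciner}.

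Two features of our construction give the theorem. First, it constrains only the $3$-jet along the circle, and the form of this jet is reproduced at each step. So it needs neither KAM theory nor an invariant area, and it works on any surface. Second, each bifurcation is modelled on a vector field without saddle cycles, so it creates no horseshoe.
\end{remark}

Section 3.1 introduces the class of maps used in the induction, and section 3.2 contains the inductive step. The Main Theorem is proved in section 3.3, and Theorems \ref{pA} and \ref{zero} in section 3.4.

\section{Preliminary}

We write $\TT=\RR/\ZZ$. We use the following standard facts for a continuous self-map $f$ of a compact metric space \cite{Akin,Conley}.
\begin{enumerate}
\item[(R1)] The set $\CR(f)$ is compact, satisfies $f(\CR(f))=\CR(f)$, and contains the support of every invariant probability measure. Moreover $\CR(f^n)=\CR(f)=\CR(f|_{\CR(f)})$ for $n\geq1$.
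\item[(R2)] Any neighborhood of $\CR(f)$ contains $\CR(g)$ for all $g$ sufficiently $C^0$ close to $f$.
\end{enumerate}
A \emph{hyperbolic piece} of a diffeomorphism $f$ is a compact locally maximal hyperbolic set $\Lambda$ in which periodic points are dense. Hyperbolic pieces persist in the following sense \cite{Shub}.
\begin{enumerate}
\item[(R3)] If $B$ is a small compact neighborhood of $\Lambda$ and $g$ is sufficiently $C^1$ close to $f$, then the \emph{continuation} $\Lambda_g=\bigcap_{n\in\ZZ}g^n(B)$ is a hyperbolic piece of $g$. The maps $f|_\Lambda$ and $g|_{\Lambda_g}$ are conjugate by a homeomorphism which sends sinks to sinks.
\end{enumerate}

\begin{lemma}\label{local}
Let $f$ be a diffeomorphism of a closed manifold with $\CR(f)=\Lambda\sqcup K$, where $\Lambda$ is a hyperbolic piece and $K$ is compact. Let $U$ be a sufficiently small neighborhood of $K$. Then for every $g$ sufficiently $C^1$ close to $f$,
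$$\CR(g)=\Lambda_g\sqcup K_g,$$
where $K_g\subset U$ is compact and invariant, and $\CR(g|_{K_g})=K_g$.
\end{lemma}

\begin{proof}
Take $B$ as in (R3), and $U$ with $\overline U$ disjoint from $f^{-1}(B)\cup B\cup f(B)$. For $g$ close to $f$, (R2) gives $\CR(g)\subset B\cup U$, and no orbit passes between $B$ and $U$ in one step. So $\CR(g)\cap B$ and $K_g=\CR(g)\cap U$ are compact and invariant. The first is contained in $\Lambda_g$, and it equals $\Lambda_g$ because periodic points are dense there. The last assertion follows from (R1).
\end{proof}

The starting maps $f_0$ are provided by two classical results.

\begin{theorem}\cite{Smale}\label{smale}
Every diffeomorphism of a closed manifold is isotopic to a $C^\infty$ diffeomorphism whose chain recurrent set is hyperbolic and zero-dimensional.
\end{theorem}

Such a map has a periodic sink, since a hyperbolic attractor contains its unstable manifolds.

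\begin{theorem}[Derived-from-pseudo-Anosov maps]\label{DA}
Let $\varphi$ be an orientation preserving pseudo-Anosov map of a closed orientable surface, with dilatation $\lambda$. Then $\varphi$ is isotopic to a $C^\infty$ diffeomorphism of entropy $\log\lambda$ whose chain recurrent set is hyperbolic, and consists of an attractor and a non-empty finite set of sources.
\end{theorem}

This is Smale's DA construction at the singularities of $\varphi$. The attractor is the expanding attractor \cite{Williams} in a fibered neighborhood of an invariant train track \cite{PP}, on which $\varphi$ induces a map of constant slope $\lambda$. There is one source in each complementary disc. See also \cite[Chapter 8]{BL} for the relation between the two models. We use Theorem \ref{DA} only for the last sentence of Theorem \ref{pA}.

Next we recall a well known form of analytic approximation.

\begin{lemma}\label{approx}
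Let $K$ be a closed analytic submanifold of a closed manifold $W$. Let $u$ be a $C^\infty$ function, vector field or self-map of $W$ which is analytic near $K$. Then $u$ is a $C^\infty$ limit of analytic ones having the same $3$-jet as $u$ at every point of $K$.
\end{lemma}

\begin{proof}
Embed $W$ analytically in some $\RR^d$ \cite{Grauert}. Suppose first that $u$ is a function, and let $\mathcal I$ be the ideal sheaf of $K$. We apply Cartan's Theorems A and B \cite{Cartan} to the coherent sheaf $\mathcal I^4$. They give an analytic function $u_0$ on $W$ with $u-u_0\in\mathcal I^4$ near $K$, and finitely many global sections $\psi_j$ which generate $\mathcal I^4$. By a partition of unity, $u=u_0+\sum\phi_j\psi_j$ with $\phi_j\in C^\infty(W)$. Now approximate the $\phi_j$ by polynomials.

For a vector field, approximate its components in $\RR^d$ and project orthogonally to $TW$. For a self-map, approximate its components and compose with the analytic retraction of a tubular neighborhood onto $W$.
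\end{proof}

Finally we describe the model of our bifurcation. Fix an integer $N\geq1$, put $\beta(\theta)=2\sin(2\pi N\theta)$, and consider on $\TT\times\RR$ the vector field
\begin{equation}\label{V}
V=(s^2-1)\,\partial_\theta-s^2\big(s+\beta(\theta)\big)\,\partial_s .
\end{equation}
It points strictly inwards along the boundary of $Q=\{|s|\leq3\}$. Denote by $\phi:Q\to Q$ its time-one map.

\begin{lemma}\label{flow}
The field $V$ has exactly $4N$ zeros. They lie on $\{|s|=1\}$ and are hyperbolic, and $2N$ of them are sinks. The set $\CR(\phi)$ is the union of these zeros and the circle $\{s=0\}$.
\end{lemma}

\begin{proof}
The zeros are given by $s=\pm1$ and $\beta(\theta)=-s$. At a zero,
$$DV=\begin{pmatrix}0&2s\\-\beta'(\theta)&-1\end{pmatrix}.$$
The trace is $-1$. The determinant $2s\beta'(\theta)$ is non-zero, and it is positive at half of the zeros. This proves the first two assertions.

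Let $\kappa$ be a primitive of $\beta$ on $\TT$. Then
$$V\Big(\frac1s+\kappa(\theta)\Big)=s\big(1+s\beta(\theta)\big),$$
which has the sign of $s$ for $0<|s|<1/2$. Hence $\{s=0\}$ is an asymptotically stable closed orbit.

We claim that $\{s\neq0\}$ contains no closed orbit, and no cycle of zeros joined by orbits, homoclinic loops included. Otherwise a closed orbit, or a cycle with the least number of zeros, is a piecewise $C^1$ simple closed curve $\gamma$. The $1$-form
$$\frac{s^2-1}{s^2}\,ds+\big(s+\beta(\theta)\big)\,d\theta=d\Big(s+\frac1s+\kappa(\theta)\Big)+s\,d\theta$$
vanishes on $V$, so $\int_\gamma s\,d\theta=0$. On the other hand, by Stokes' formula $|\int_\gamma s\,d\theta|$ is the area enclosed by $\gamma$ if $\gamma$ is contractible, and the area between $\gamma$ and $\{s=0\}$ if it is not. Both are positive, and the claim follows.

By the Poincar\'e--Bendixson theorem, the $\alpha$- and $\omega$-limit sets of any full orbit in $Q$ are therefore single zeros or the circle $\{s=0\}$. These finitely many isolated invariant sets have no cycles. So they form a Morse decomposition, and their union contains the chain recurrent set \cite{Conley}. The reverse inclusion is clear.
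\end{proof}

\begin{lemma}\label{discrete}
Let $h_\eta$ be embeddings of $\{|s|\leq4\}$ into $\TT\times\RR$ such that
$$h_\eta=\id+\eta V+o(\eta)\quad\text{in the $C^1$ norm, as }\eta\to0^+.$$
For small $\eta$, the map $h_\eta$ has a hyperbolic fixed point near each zero of $V$, of the same type as that zero. If $C\subset Q$ is compact and invariant with $\CR(h_\eta|_C)=C$, then every point of $C$ either is one of these $4N$ points or lies in $\{|s|<1/4\}$.
\end{lemma}

\begin{proof}
Put $H=h_\eta^{m}$, where $m=\lfloor1/\eta\rfloor$. By the convergence of Euler's method, applied to $V$ and to its variational equation, $H\to\phi$ in $C^1(Q)$ as $\eta\to0$. In particular $H(Q)\subset Q$ for small $\eta$.

Take small closed balls $B_1,\dots,B_{4N}$ around the zeros, and a closed neighborhood $B_0\subset\{|s|<1/4\}$ of the circle $\{s=0\}$, such that $(B_i\cup\phi(B_i))\cap B_j=\emptyset$ for $i\neq j$. By Lemma \ref{flow} and (R2), $\CR(H|_Q)\subset\bigcup B_i$ for small $\eta$, and each $\CR(H|_Q)\cap B_i$ is invariant. For $i\geq1$, the maximal invariant set of $H$ in $B_i$ is a single hyperbolic fixed point $x_i$, close to the zero and of the same type.

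The point $h_\eta(x_i)$ lies in $B_i$ and is fixed by $H$, so it equals $x_i$. Since $DH(x_i)=Dh_\eta(x_i)^m$, the point $x_i$ is hyperbolic of the same type for $h_\eta$. Finally $C\subset\CR(H|_Q)$ by (R1).
\end{proof}

\section{Proof of main theorem}

\subsection{Admissible diffeomorphisms}

Let $S_0,\dots,S_{k-1}$ be disjoint analytic circles in $M$, and let $K$ be their union. Suppose that $(\theta,r)$, with $\theta\in\TT$ and $r$ small, are analytic coordinates near $S_0=\{r=0\}$. These objects will be chosen in Proposition \ref{start}.

\begin{definition}
A $C^\infty$ diffeomorphism $f$ of $M$ is \emph{admissible with data} $(\alpha,b)$ if the following hold.
\begin{enumerate}
\item[(a)] $f(S_i)=S_{i+1}$ for $i\in\ZZ/k\ZZ$, and near $S_0$ the map $F=f^k:(\theta,r)\mapsto(\theta',r')$ has the form
\begin{equation}\label{jet}
\theta'=\theta+\alpha+r^2+O(r^3),\qquad \frac1{r'}=\frac1r+b(\theta)+r+O(r^2).
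\end{equation}
\item[(b)] $b$ is a real trigonometric polynomial, and its Fourier coefficient $\hat b(j)$ vanishes whenever $j\alpha\in\ZZ$. In particular $\hat b(0)=0$.
\item[(c)] $\CR(f)=\Lambda(f)\sqcup K$, where $\Lambda(f)$ is a hyperbolic piece.
\end{enumerate}
\end{definition}

The second formula in \eqref{jet} means that $r'=r-br^2+(b^2-1)r^3+O(r^4)$. So (a) depends only on the $3$-jet of $f$ along $K$. By (b), the trigonometric polynomial
\begin{equation}\label{kappa}
\kappa(\theta)=\sum_{\hat b(j)\neq0}\frac{\hat b(j)}{1-e^{2\pi ij\alpha}}\,e^{2\pi ij\theta}
\end{equation}
is well defined, and it solves $\kappa(\theta+\alpha)-\kappa(\theta)=-b(\theta)$.

We will use Lemma \ref{local} in the following way. Let $f$ be admissible, and let $U=\bigsqcup U_i$, where $U_i$ is a small neighborhood of $S_i$. If $g$ is $C^1$ close to $f$, it permutes the sets $K_g\cap U_i$ cyclically. Put $C(g)=K_g\cap U_0$. Then
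\begin{equation}\label{C}
\CR(g)=\Lambda(f)_g\sqcup\bigsqcup_{i=0}^{k-1}g^i\big(C(g)\big).
\end{equation}
The set $C(g)$ is compact and $g^k$-invariant. By (R1), every positive power of $g^k|_{C(g)}$ has all of $C(g)$ as its chain recurrent set. If $g$ satisfies (a), then $S_0\subset C(g)$, because $g^k$ is a rotation on $S_0$.

\begin{lemma}\label{escape}
Let $C$ be a compact set in the coordinate annulus, and let $F:C\to C$ be a homeomorphism which preserves the sign of $r$. Let $L=1/r+\kappa(\theta)$, with $\kappa$ continuous. If $L\circ F-L$ has the sign of $r$ at every point of $C\setminus S_0$, then $C\subset S_0$.
\end{lemma}

\begin{proof}
Suppose that $C\cap\{r>0\}$ is not empty. Since $L\to+\infty$ as $r\to0^+$, the function $L$ attains its minimum on this set at some point $x$. But $L(F^{-1}x)<L(x)$, a contradiction. On $\{r<0\}$, use the maximum instead.
\end{proof}

\begin{proposition}\label{stable}
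Let $f$ be admissible with data $(\alpha,b)$, where $\alpha$ is irrational. Suppose that $g$ satisfies {\rm (a)} with the same $b$ and with some $\tilde\alpha$ in place of $\alpha$. If $g$ is sufficiently $C^4$ close to $f$, then $g$ is admissible, and $\Lambda(g)$ is the continuation of $\Lambda(f)$.
\end{proposition}

\begin{proof}
The number $\tilde\alpha$ is close to $\alpha$ modulo $1$. So $j\tilde\alpha$ stays away from $\ZZ$ for $0<|j|\leq\deg b$. This gives (b), and shows that the polynomial $\kappa$ defined by \eqref{kappa} for $(\tilde\alpha,b)$ is bounded in $C^1$, uniformly in $g$. The constants in the remainders of \eqref{jet} are controlled by the $C^4$ norm of $g$. Hence $L=1/r+\kappa(\theta)$ satisfies
$$L\circ g^k-L=r+O(r^2),$$
uniformly in $g$. This has the sign of $r$ on a neighborhood $U_0$ of $S_0$ which does not depend on $g$. By Lemma \ref{escape}, $C(g)=S_0$, and \eqref{C} gives (c).
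\end{proof}

\begin{proposition}\label{start}
Under the assumption of Theorem \ref{main}, one can choose $K$ and the coordinates so that there is an analytic admissible diffeomorphism $f_1$, with $\alpha$ irrational, which is isotopic to $f_0$ and satisfies $\htop(f_1|_{\Lambda(f_1)})=\htop(f_0)$.
\end{proposition}

\begin{proof}
We first describe a smooth surgery at a sink $x$ of period $k$. Let $D\cong\RR^2$ be the basin of $x$ for $f_0^k$. Put $\ell(z)=z/2$ if $f_0^k$ preserves the orientation of $D$, and $\ell(z)=\bar z/2$ otherwise. Matching fundamental annuli gives a smooth conjugacy from $f_0^k$ on $D\setminus\{x\}$ to $\ell$ on $\CC\setminus\{0\}$. After changing it near $x$, we get a diffeomorphism $\psi:D\to\CC$ such that $\psi f_0^k\psi^{-1}=\ell$ on $\{|z|\geq1\}$.

Let $G$ be any diffeomorphism of $\CC$ which equals $\ell$ on $\{|z|\geq1\}$. Put $f=f_0\circ\chi$, where $\chi=f_0^{-k}\psi^{-1}G\psi$ on $D$, and $\chi=\id$ elsewhere. Since $\chi$ is supported in a disc, $f$ is isotopic to $f_0$. We have $f^k=\psi^{-1}G\psi$ on $D$. The change is made inside a trapping region of the sink, so the chain recurrent set outside the basin of its orbit is unchanged. The same surgery, applied to the inverse map, can be made at a source.

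We may assume that there is a sink with orientation preserving return map. Indeed, if $\ell(z)=\bar z/2$, take for $G$ the composition of $z\mapsto\bar z$ with the time-one map of a gradient flow which is symmetric under this reflection, and has one saddle and two sinks exchanged by it. This produces a sink of period $2k$ with orientation preserving return map. If $f_0$ has only a source, apply the surgery to $f_0^{-1}$, with a Morse--Smale map $G$ which has a source, again obtained from a symmetric gradient flow. These preliminary changes only add or remove finitely many hyperbolic periodic orbits in the chain recurrent set.

Now let $\ell(z)=z/2$, fix an irrational $\alpha$, and take
$$G(te^{2\pi i\theta})=\gamma(t)\,e^{2\pi i(\theta+\omega(t))}.$$
Here $\gamma$ is a diffeomorphism of $[0,+\infty)$ which equals $2t$ near $0$ and $t/2$ for $t\geq1$, and whose only positive fixed point is $1/4$. The function $\omega$ vanishes near $0$ and for $t\geq1$. For $r=t-1/4$ small, we require
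$$\gamma(t)=\frac14+\frac r{1+r^2},\qquad \omega(t)=\alpha+r^2 .$$
Let $S_0=\psi^{-1}\{|z|=1/4\}$ and $S_i=f^i(S_0)$. Then $f$ satisfies (a), (b) and (c) with $b=0$. Moreover $\Lambda(f)$ differs from the original $\CR(f_0)$ by finitely many periodic orbits, so it has the same entropy.

In the charts $(\theta,r)\circ f^{-i}$ near $S_i$, $0\leq i<k$, the map $f$ is given by analytic formulas. These charts are smooth embeddings of annuli into $M$. Approximate them by analytic embeddings, and conjugate $f$ by a diffeomorphism close to the identity which carries the former to the latter. Then $K$ and the coordinates are analytic, and $f$ is analytic near $K$. By Lemma \ref{approx}, there is an analytic $f_1$, arbitrarily $C^4$ close to $f$, with the same $3$-jet along $K$. Proposition \ref{stable} shows that it has the required properties.
\end{proof}

\subsection{Creation of periodic orbits}

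By Lemma \ref{approx}, we can fix analytic vector fields $X,Y$ on $M$, and an analytic function $\zeta:M\to\CC$, whose $3$-jets along $S_0$ are those of
$$-r^2\partial_r,\qquad \partial_\theta,\qquad e^{2\pi i\theta}$$
respectively, and whose $3$-jets along $S_1,\dots,S_{k-1}$ vanish. For $N\geq1$, put
$$X_N={\rm Im}(\zeta^N)\,X .$$
The flows of $Y$ and $X_N$ have the $3$-jet of the identity along $S_1,\dots,S_{k-1}$. Along $S_0$, their time-$t$ maps have the $3$-jets of
$$(\theta,r)\mapsto(\theta+t,r)\qquad\text{and}\qquad\Big(\theta,\frac1r\Big)\mapsto\Big(\theta,\frac1r+t\sin(2\pi N\theta)\Big).$$
Therefore, if $f$ satisfies (a) with data $(\alpha,b)$, then $\exp(tY)\circ\exp(uX_N)\circ f$ satisfies (a) with data
\begin{equation}\label{newdata}
\big(\alpha+t,\ \ b(\theta)+u\sin(2\pi N(\theta+\alpha))\big).
\end{equation}

\begin{proposition}\label{create}
Let $f$ be admissible with data $(p/q,b)$, where $p$ and $q\geq1$ are coprime. Let $N$ be a positive multiple of $q$, and put
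$$f_\delta=\exp(-\delta^2Y)\circ\exp(2\delta X_N)\circ f .$$
If $\delta>0$ is sufficiently small and $\delta^2$ is irrational, then $f_\delta$ is admissible, with the irrational rotation number $\alpha_\delta=p/q-\delta^2$. The set $\Lambda(f_\delta)$ is the union of the continuation of $\Lambda(f)$ and $4kN$ hyperbolic periodic points of least period $kq$. Half of these points are sinks.
\end{proposition}

\begin{proof}
Throughout the proof $f$, $q$ and $N$ are fixed, and constants may depend on them. Let $\beta(\theta)=2\sin(2\pi N\theta)$. Since $Np/q\in\ZZ$, \eqref{newdata} shows that $f_\delta$ satisfies (a) with data $(\alpha_\delta,b+\delta\beta)$. Condition (b) holds because $\alpha_\delta$ is irrational and $b+\delta\beta$ has mean zero. By \eqref{C}, it remains to determine the set $C=C(f_\delta)$. Write $F_\delta=f_\delta^k$.

\medskip\noindent\emph{Step 1: a change of coordinates.}
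Let $\kappa_0$ be given by \eqref{kappa} for $(p/q,b)$. Replace $r$ by the coordinate
$$\rho=\frac r{1+r\kappa_0(\theta)},\qquad\text{so that}\qquad\frac1\rho=\frac1r+\kappa_0(\theta).$$
It does not depend on $\delta$, and $\rho=r+O(r^2)$. By \eqref{jet} and Taylor's formula, $F_\delta$ becomes
\begin{equation}\label{normal}
\begin{split}
\theta'&=\theta+\frac pq-\delta^2+\rho^2+\rho^3A(\theta,\rho,\delta),\\
\frac1{\rho'}&=\frac1\rho+\delta\beta(\theta)+\delta^2e_\delta(\theta)+\rho+\rho^2B(\theta,\rho,\delta).
\end{split}
\end{equation}
Here $A$ and $B$ are smooth in all variables near $\{\rho=\delta=0\}$, and
$$e_\delta(\theta)=\delta^{-2}\big(\kappa_0(\theta+p/q-\delta^2)-\kappa_0(\theta+p/q)\big).$$
The trigonometric polynomial $e_\delta$ has bounded coefficients as $\delta\to0$. Its frequencies are among those of $b$, so none of them is divisible by $q$.

\medskip\noindent\emph{Step 2: the set $C$ lies in $\{|\rho|\leq3\delta\}$.}
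For $\frac52\delta\leq|\rho|\leq\rho_0$, \eqref{normal} gives
$$\frac1\rho\Big(\frac1{\rho'}-\frac1\rho\Big)\geq1-\frac45-O(\delta+\rho_0).$$
Fix $\rho_0>0$ so small that, for all small $\delta$, the right side is positive, and $0<\rho'/\rho\leq\frac65$ whenever $0<|\rho|\leq\rho_0$. Then $|\rho'|<|\rho|$ for $\frac52\delta\leq|\rho|\leq\rho_0$. Choose $U_0\subset\{|\rho|<\rho_0\}$ in \eqref{C}, and then take $\delta$ small.

Let $x$ be a point of $C$ where $|\rho|$ is maximal, and let $y=F_\delta^{-1}(x)\in C$. If $|\rho(x)|>3\delta$, then $|\rho(y)|>\frac52\delta$, and so $|\rho(x)|<|\rho(y)|$. This contradicts the choice of $x$.

\medskip\noindent\emph{Step 3: rescaling.}
Put $s=\rho/\delta$. On $\{|s|\leq5\}$, \eqref{normal} reads
\begin{align*}
\theta'&=\theta+\frac pq+\delta^2(s^2-1)+\delta^3s^3A,\\
s'&=\frac{s}{1+\delta^2s\,(s+\beta+\delta e_\delta+\delta s^2B)}=s-\delta^2s^2(s+\beta)+O(\delta^3).
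\end{align*}
So $F_\delta=R\circ(\id+\delta^2V+O(\delta^3))$ in the $C^1$ norm, where $V$ is the field \eqref{V} and $R(\theta,s)=(\theta+p/q,s)$. Since $q$ divides $N$, the rotation $R$ preserves $V$. As $R^q=\id$, we obtain
$$F_\delta^q=\id+q\delta^2V+O(\delta^3)\qquad\text{in }C^1(\{|s|\leq4\}).$$
By Step 2, $C\subset Q$, so Lemma \ref{discrete} applies with $\eta=q\delta^2$. It gives
$$C=E\sqcup C_0,\qquad C_0\subset\{|s|<1/4\},$$
where $E$ consists of $4N$ hyperbolic fixed points of $F_\delta^q$ near $\{|s|=1\}$, and $2N$ of them are sinks. The map $F_\delta$ changes $s$ by $O(\delta^2)$. So both $E$ and $C_0$ are compact and $F_\delta$-invariant. For $0<j<q$, the map $F_\delta^j$ is $O(\delta^2)$-close to the non-trivial rotation $R^j$. Hence the points of $E$ have least period $q$ for $F_\delta$, and least period $kq$ for $f_\delta$.

\medskip\noindent\emph{Step 4: the set $C_0$ equals $S_0$.}
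Let $\kappa_\delta$ be given by \eqref{kappa} for $(\alpha_\delta,\ \delta\beta+\delta^2e_\delta)$. For the frequencies of $e_\delta$, the denominators in \eqref{kappa} are bounded away from zero. For the frequencies $\pm N$, we have $|\hat\beta(\pm N)|=1$, and the denominators have modulus $2\sin(\pi N\delta^2)$. Therefore
$$\sup|\kappa_\delta'|\leq\frac{2\pi N\delta}{\sin(\pi N\delta^2)}+O(\delta^2)=\frac{2+o(1)}\delta .$$
Put $L=1/\rho+\kappa_\delta(\theta)=1/r+\kappa_0(\theta)+\kappa_\delta(\theta)$. By \eqref{normal},
$$L\circ F_\delta-L=\rho+\rho^2B+\kappa_\delta(\theta+\alpha_\delta+\rho^2+\rho^3A)-\kappa_\delta(\theta+\alpha_\delta).$$
For $0<|\rho|\leq\delta/4$, this yields
$$|L\circ F_\delta-L-\rho|\leq\frac{2+o(1)}\delta\,\rho^2\leq\Big(\frac12+o(1)\Big)|\rho| .$$
So for small $\delta$, the difference $L\circ F_\delta-L$ has the sign of $r$ on $C_0\setminus S_0$. Lemma \ref{escape} gives $C_0=S_0$.

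We have shown that $C=E\sqcup S_0$, and the proposition follows from \eqref{C}.
\end{proof}

\subsection{The analytic limit}

Let $M^{\CC}$ be a complexification of $M$ with a Hermitian metric, and let $T_\sigma$ be the $\sigma$-neighborhood of $M$ in it. Fix $\sigma>0$ such that $T_{3\sigma}$ is relatively compact and $X$, $Y$, ${\rm Re}\,\zeta$, ${\rm Im}\,\zeta$ extend holomorphically to it. The function ${\rm Im}(\zeta^N)$ is a polynomial in ${\rm Re}\,\zeta$ and ${\rm Im}\,\zeta$. So \emph{all} the fields $X_N$ are holomorphic on the same set $T_{3\sigma}$.

\begin{proof}[Proof of Theorem \ref{main}]
Starting from the map $f_1$ of Proposition \ref{start}, we construct analytic admissible diffeomorphisms $f_n$, with irrational rotation numbers $\alpha_n$, such that
\begin{equation}\label{entropy}
\htop(f_n|_{\Lambda(f_n)})=\htop(f_0).
\end{equation}
We also construct closed balls $\mathcal B_1\supset\mathcal B_2\supset\cdots$ in $C^1(M,M)$, with $\mathcal B_n$ centered at $f_n$.

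Suppose that $f_n$ is given, and that it lies in the interior of $\mathcal B_{n-1}$ if $n\geq2$. Choose $\mathcal B_n$ so small that every $g\in\mathcal B_n$ has the following properties.
\begin{enumerate}
\item[(i)] $g$ is a diffeomorphism isotopic to $f_n$.
\item[(ii)] The continuation $\Lambda_n(g)$ of $\Lambda(f_n)$ is defined, and $\CR(g)\setminus\Lambda_n(g)$ lies in the $1/n$-neighborhood of $K$.
\item[(iii)] $g$ has no periodic point of period at most $n$ in $K$.
\end{enumerate}
This is possible by Lemma \ref{local}, and because $f_n$ has no periodic point in $K$.

Choose a small $t$ such that $\alpha_n+t=p_n/q_n$ in lowest terms, with $q_n\geq n$. By \eqref{newdata} and Proposition \ref{stable}, the map $\exp(tY)\circ f_n$ is admissible. Next choose a multiple $N$ of $q_n$ with $N\geq n\,a_{kq_n}$. Finally apply Proposition \ref{create} to $\exp(tY)\circ f_n$ with a small $\delta$, and put
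$$f_{n+1}=\Phi_n\circ f_n,\qquad \Phi_n=\exp(-\delta^2Y)\circ\exp(2\delta X_N)\circ\exp(tY).$$
Then $f_{n+1}$ is admissible with irrational rotation number. The set $\Lambda(f_{n+1})$ is the union of a conjugate copy of $\Lambda(f_n)$ and a finite set, so \eqref{entropy} still holds. It contains at least $n\,a_{kq_n}$ sinks of least period $kq_n$.

The number $t$ can be taken arbitrarily small, and so can $\delta$, which is chosen after $N$. Hence we may require that $f_{n+1}$ lies in the interior of $\mathcal B_n$, and that $\Phi_n$ extends holomorphically to $T_{2\sigma}$ and moves each of its points by less than $2^{-n}\sigma$. This completes the induction.

The compositions $\Phi_n\circ\cdots\circ\Phi_1$ map $T_\sigma$ into $T_{2\sigma}$, and they converge uniformly on $T_\sigma$ to a holomorphic map $\Psi$. So $g=\Psi\circ f_1$ is an analytic self-map of $M$, and $f_n\to g$ in the $C^\infty$ topology. In particular $g\in\mathcal B_n$ for every $n$. Item (1) follows from (i) for $n=1$.

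The map $g$ permutes the circles $S_i$, and $g^k|_{S_0}$ is a limit of rotations, hence a rotation. By (iii), $g$ has no periodic point in $K$. By (ii),
\begin{equation}\label{final}
\CR(g)=K\cup\bigcup_{n\geq1}\Lambda_n(g).
\end{equation}
Thus every periodic point of $g$ lies in some $\Lambda_n(g)$, and is hyperbolic. By (R3), $\Lambda_{n+1}(g)$ contains at least $n\,a_{kq_n}$ sinks of least period $kq_n$, and $q_n\to+\infty$. This proves item (2).

By \eqref{final} and (R1), each ergodic measure of $g$ is carried by $K$ or by some $\Lambda_n(g)$. The entropy on $K$ is zero. The entropy on each $\Lambda_n(g)$ is $\htop(f_0)$, by \eqref{entropy} and (R3). Item (3) follows from the variational principle.
\end{proof}

\subsection{Pseudo-Anosov classes and zero entropy}

\begin{proof}[Proof of Theorem \ref{pA}]
For an arbitrary isotopy class, apply Theorem \ref{main} to the diffeomorphism given by Theorem \ref{smale}. For the statement on entropy, apply it to the diffeomorphism given by Theorem \ref{DA}.
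\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
On a surface, apply Theorem \ref{main} to the time-one map of the gradient flow of a Morse function.

Now let $W$ be a closed manifold of dimension at least three. Take an analytic $2$-sphere $M$ in a chart of $W$, with an analytic tubular neighborhood $M\times\{|v|\leq1\}$. Let $f_1,X,Y,\zeta$ be the objects constructed on $M$ in the surface case. Let $\tau_t$ be an isotopy of $M$ which equals $f_1$ for $t$ near $0$, and equals the identity for $t$ near $1$.

Choose a function on $W$ which equals $|v|^2$ on the tube and is Morse elsewhere, and a metric which is a product on the tube. Compose the time-one map of the negative gradient flow with the map $(x,v)\mapsto(\tau_{|v|}(x),v)$, extended by the identity. The resulting diffeomorphism $\tilde f$ strictly decreases the function outside its critical set. So $\CR(\tilde f)\setminus M$ consists of finitely many hyperbolic fixed points. Near $M$, we have $\tilde f(x,v)=(f_1(x),e^{-2}v)$.

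By Lemma \ref{approx}, there is an analytic $\hat f$, arbitrarily close to $\tilde f$, with $\hat f|_M=f_1$. The same lemma extends $X,Y,\zeta$ to analytic objects on $W$. Carry out the induction of section 3.3 on $M$, with times so small that the compositions of the extended flows also converge on a complex neighborhood of $W$, to a map $\hat\Psi$ close to the identity. Then $\hat g=\hat\Psi\circ\hat f$ is analytic and $C^1$ close to $\tilde f$. It preserves $M$, and $\hat g|_M$ has $a$-fast growth and zero entropy.

On a fixed neighborhood of $M$, the map $\hat g$ contracts $|v|$ by a factor at most $1/2$. By Lemma \ref{local}, $\CR(\hat g)$ is therefore the union of a subset of $M$ and finitely many hyperbolic fixed points. So $\htop(\hat g)=0$. Because of the normal contraction, the periodic points in $M$ are hyperbolic for $\hat g$, and the sinks of $\hat g|_M$ are sinks of $\hat g$. Hence $\hat g$ has $a$-fast growth.
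\end{proof}

\section{References}
\begingroup
\renewcommand{\section}[2]{}
\endgroup
\end{document}
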